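\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NR}{\mathcal{N}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\gd}{\mathsf{d}}

\title{Ces\`aro averages of spheres need not satisfy\\ the maximal or the pointwise ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $G$ be a group with a finite symmetric generating set. The Ces\`aro averages of the random walk on $G$ converge almost everywhere in every probability measure preserving action, whatever $G$ is. This is a case of the Hopf--Dunford--Schwartz theorem. Its geometric counterpart concerns the averages
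\[
\mu_N \coloneqq \frac{1}{N+1}\sum_{n=0}^{N}\sigma_n ,
\]
where $\sigma_n$ is the uniform probability measure on the sphere of radius $n$ in the word metric.

For free groups the pointwise ergodic theorem for $\mu_N$ is due to Grigorchuk \cite{Gr2} and to Nevo and Stein \cite{NS}. Fujiwara and Nevo \cite{FN} obtained the $L^2$ maximal inequality for word-hyperbolic groups. Pointwise convergence for bounded functions was later proved for all such groups by Bufetov, Khristoforov, and Klimenko \cite{BKK} and by Pollicott and Sharp \cite{PS}. The argument in \cite{FN} rests on a subadditive convolution inequality for $\mu_N$, and Nevo \cite[Problem~13.6(2)]{Ne} asked whether there is any finitely generated group in which this inequality fails. Behind it lies the question whether the maximal and pointwise theorems for $\mu_N$ hold in all finitely generated groups.

For averages over balls, Fujiwara \cite{Fu} has recently found solvable groups in which the weak type $(1,1)$ inequality fails. This does not decide the question above. In a group of exponential growth a ball is typically dominated by its last few spheres, while $\mu_N$ gives the same weight to all radii.

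We show that the answer is negative, even for bounded functions and amenable groups. Stronger smoothing in the radius does not help. To the best of our knowledge, no group was known in which $\mu_N$ violates an $L^p$ maximal inequality with $p>1$.

\section{Preliminaries and results}\label{S1}

We write $\NN\coloneqq\{1,2,\dots\}$, $\NN_0\coloneqq\NN\cup\{0\}$, and $[k]\coloneqq\{1,\dots,k\}$. A \emph{strongly regular method} is a sequence $w=(w_N)_{N\in\NN}$ of probability measures on $\NN_0$ such that
\[
V(w_N)\coloneqq\sum_{n\in\NN_0}|w_N(n+1)-w_N(n)|\longrightarrow 0 \qquad (N\to\infty).
\]
The notion goes back to Lorentz \cite{Lo}. Examples are Ces\`aro means of any positive order, Abel means, logarithmic means, and all their subsequences.

\begin{observation}\label{O1}
Let $\nu$ be a probability measure on $\NN_0$. Then $\sup_n\nu(n)\le V(\nu)$. Moreover, if $B\subset\NN_0$ contains at most $\eta W$ of any $W$ consecutive integers, then $\nu(B)\le\eta+W\,V(\nu)$.
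\end{observation}

\noindent Indeed, the first bound holds because $\nu(n)\to0$. For the second, split $\NN_0$ into intervals $I$ of length $W$. On each of them $\nu$ is at most $\nu(I)/W$ plus its oscillation on $I$.

\medskip
Suppose that an infinite finitely generated group $G$ acts on a measure space $(\Omega,m)$ and preserves $m$. For a method $w$ we put
\[
\WW_Nf(\omega)\coloneqq\sum_{n\in\NN_0}w_N(n)\sum_{g\in G}\sigma_n(g)f(g\omega),\qquad \WW_*f\coloneqq\sup_{N\in\NN}|\WW_Nf|.
\]
This includes the action of $G$ on itself by left multiplication, with counting measure $|\cdot|$. In that case $\WW_*$ is \emph{of restricted weak type} $(p,p)$ if $\lambda^p|\{\WW_*\mathbf 1_A>\lambda\}|\le C|A|$ for all finite $A\subset G$ and all $\lambda>0$.

\begin{theorem}\label{T}
Let $\mathcal F$ be a countable family of strongly regular methods. There is an amenable group $G$, with a finite symmetric generating set, such that every $w\in\mathcal F$ has the following two properties.
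\begin{enumerate}[label={\rm(\roman*)}]
\item\label{Ti} The operator $\WW_*$ on $G$ is not of restricted weak type $(p,p)$ for any $p\in[1,\infty)$.
\item\label{Tii} For every essentially free measure preserving action of $G$ on a standard probability space there is a measurable set $A$ such that
\[
\limsup_{N\to\infty}\WW_N\mathbf 1_A=1\quad\text{and}\quad\liminf_{N\to\infty}\WW_N\mathbf 1_A=0\qquad\text{almost everywhere.}
\]
\end{enumerate}
\end{theorem}

In particular, Nevo's question has an affirmative answer, even if an error term is allowed.

\begin{corollary}\label{C}
There is a finitely generated amenable group in which no estimate of the form
\begin{equation}\label{sub}
\mu_n*\mu_{n'}\le C(\mu_{qn}+\mu_{qn'})+\beta,\qquad n,n'\in\NN,
\end{equation}
holds with $C,q\in\NN$ and a function $\beta\ge0$ defining a bounded convolution operator on $\ell^2(G)$.
\end{corollary}

Here is the idea. Our group is a product $H_1\times H_2$. An element of length $n$ spends $r$ letters on the first factor and $n-r$ on the second. Both factors have the same exponential growth rate, so the typical value of $r$ is decided by subexponential corrections, which we can design. We make $r$ stay close to one value $x_1$ for a long range of $n$, then close to another value $x_2$, and so on. A homomorphism onto $\ZZ$ records $r$ up to its sign and a small error. Thus averaging in $n$ produces averages on $\ZZ$ over short windows around $\pm x_j$. Moving averages of this kind are a classical source of divergence (see \cite{AdJ,BJR}).

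Section~\ref{S2} describes how we combine groups, and Section~\ref{S3} supplies two types of building blocks. In Section~\ref{S4} we use them to control the value of $r$. Theorem~\ref{T} and Corollary~\ref{C} are proved in Section~\ref{S5}, and Section~\ref{S6} lists what remains open.

\section{Group combining technique}\label{S2}

We modify the first Grigorchuk group by taking diagonal products with finite groups that satisfy all its short relations. Kassabov and Pak \cite{KP} used this method to obtain groups of oscillating growth.

Let
\[
F\coloneqq\langle\ga,\gb,\gc,\gd \mid \ga^2,\gb^2,\gc^2,\gd^2,\gb\gc\gd\rangle=\ZZ_2*(\ZZ_2\times\ZZ_2),\qquad\Sigma\coloneqq\{1,\ga,\gb,\gc,\gd\}.
\]
A \emph{marked group} is a quotient $K$ of $F$, generated by the image of $\Sigma$. Its \emph{relations} are the elements of the kernel of $F\to K$. We denote by $v_K(n)$ the size of the closed ball of radius $n$ in $K$ and put $\varphi_K\coloneqq\log v_K$. The function $\varphi_K$ is nondecreasing and subadditive, and $\varphi_K(n)\le n\log5$.

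We say that $K$ \emph{covers} $K'$ if every relation of $K$ is a relation of $K'$. We write $K\sim_RK'$ if the two groups have the same relations of length at most $2R$. In that case $v_K=v_{K'}$ on $[0,R]$. The \emph{diagonal product} $K\otimes K'$ is the marked group whose relations are those common to $K$ and $K'$. Note that $K\sim_RK'$ implies $K\otimes Z\sim_RK'\otimes Z$ for every $Z$.

Define a homomorphism $\Psi\colon F\to(F\times F)\rtimes\ZZ_2$ by sending $\ga$ to the swap of the two coordinates and letting
\[
\Psi(\gb)\coloneqq(\ga,\gc),\qquad\Psi(\gc)\coloneqq(\ga,\gd),\qquad\Psi(\gd)\coloneqq(1,\gb).
\]
Applied recursively, $\Psi$ gives an action of $F$ on the rooted binary tree. The quotient of $F$ by the kernel of this action is the first Grigorchuk group $\GG$. It has subexponential growth \cite{Gr1}, that is,
\[
\theta(R)\coloneqq\varphi_\GG(R)/R\longrightarrow0\qquad(R\to\infty).
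\]

Call a marked group \emph{$R$-close} if it satisfies all relations of $\GG$ of length at most $2R$. Quotients and diagonal products of $R$-close groups are $R$-close. A \emph{finite cover} is a marked group $K$ which covers $\GG$ with a finite kernel. The logarithm of the order of this kernel is denoted by $\kappa(K)$.

\begin{proposition}\label{P2}
Let $K$ be a finite cover and let $R\in\NN$.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{Pa} If $P$ is a finite marked group, then $K\otimes P$ is a finite cover and $\kappa(K\otimes P)\le\kappa(K)+\log|P|$.
\item\label{Pb} If $Z$ is $R$-close, then $K\otimes Z\sim_RK$.
\item\label{Pc} If $Z$ is $R$-close, then $\varphi_{K\otimes Z}(n)\le\kappa(K)+\theta(R)(n+R)$ for all $n\in\NN_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel of $K\otimes P\to\GG$ embeds in the product of $P$ and the kernel of $K\to\GG$, which gives \ref{Pa}. A relation of $K$ of length at most $2R$ holds in $\GG$ and hence in $Z$, which gives \ref{Pb}.

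For \ref{Pc}, the kernel of $K\otimes Z\to\GG\otimes Z$ has order at most $e^{\kappa(K)}$. Also $\GG\otimes Z\sim_R\GG$ by \ref{Pb}, so subadditivity yields $\varphi_{\GG\otimes Z}(n)\le\lceil n/R\rceil\varphi_\GG(R)$.
\end{proof}

In particular, every finite cover has subexponential growth.

\section{Test groups}\label{S3}

We need two types of $R$-close groups. Those of the first type force growth at a definite rate at every radius. Those of the second type are finite and are exhausted at a radius that we control.

\subsection{Test groups of type I}

Approximations of $\GG$ of the following kind go back to Grigorchuk and de la Harpe \cite{GH}. We include the short proof.

\begin{lemma}\label{L1}
For each $R\in\NN$ there is a residually finite $R$-close group $\Lambda_R$ having a subgroup of finite index which maps onto a free group of rank $3$. Moreover, there is $h(R)>0$ such that every marked group $K$ covering $\Lambda_R$ satisfies
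\begin{equation}\label{exp}
\varphi_K(n+1)-\varphi_K(n)\ge h(R),\qquad n\in\NN_0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $l$ with $2^l\ge2R$. Iterating $\Psi$ gives a homomorphism $F\to F^{2^l}\rtimes{\rm Aut}(T_l)$, where $T_l$ is the binary tree of depth $l$. Let $\Lambda_R$ be its image. The commutator subgroup of $F$ is free of rank $3$ and has index $8$. Hence $F$ is residually finite, and so is $\Lambda_R$.

A reduced word in $F$ alternates between $\ga$ and letters from $\{\gb,\gc,\gd\}$. Therefore both coordinates of $\Psi(g)$ have length at most $(|g|+1)/2$. If $g$ is a relation of $\GG$, then $\Psi(g)$ involves no swap and both coordinates are again relations of $\GG$. If also $|g|\le2R$, then after $l$ steps all coordinates have length at most $1$. They are then trivial, since $\ga,\gb,\gc,\gd$ act nontrivially on the tree. Thus $\Lambda_R$ is $R$-close.

The second coordinates of $\Psi(\gb)$, $\Psi(\gc)$, $\Psi(\gd)$, and $\Psi(\ga\gb\ga)$ are $\gc$, $\gd$, $\gb$, and $\ga$. By induction, the stabilizer in $\Lambda_R$ of the rightmost leaf of $T_l$ is mapped onto $F$ by the corresponding coordinate. The preimage of the commutator subgroup of $F$ is the required subgroup.

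In particular, $\Lambda_R$ is not amenable. By Reiter's criterion there is $c>0$ such that
\[
\max_{s\in\Sigma}\|f(s\,\cdot)-f\|_1\ge c\|f\|_1,\qquad 0\le f\in\ell^1(\Lambda_R).
\]
Let $B$ be the ball of radius $n$ in $K$, and apply this to the push-forward of $\mathbf 1_B$. Pushing forward does not increase $\ell^1$ distances, so $|sB\setminus B|\ge c|B|/2$ for some $s\in\Sigma$. This proves \eqref{exp} with $h(R)\coloneqq\log(1+c/2)$.
\end{proof}

\subsection{Test groups of type II}

Let $L\coloneqq\ZZ_2\wr\ZZ$ be the lamplighter group, and let $\chi\colon L\to\ZZ$ be the position of the lamplighter. For $y\in\NN$ let $\pi_y$ be the natural homomorphism of $L$ onto $L_y\coloneqq\ZZ_2\wr\ZZ_y$. It reduces the position modulo $y$ and adds up the lamps in each residue class.

The group $L$ has two generators. By Lemma~\ref{L1} we can therefore fix, for each $R$, a subgroup $F_R\subset F$ of finite index and a surjective homomorphism $\rho_R\colon F_R\to L$ whose kernel contains all relations of $\Lambda_R$. Define
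\[
Q_R(y)\coloneqq F\Big/\bigcap_{g\in F}g\ker(\pi_y\circ\rho_R)\,g^{-1}.
\]
This is a finite quotient of $\Lambda_R$, so it is $R$-close. Its order is at least $|L_y|\ge2^y$.

\begin{lemma}\label{L2}
For any $R_1,\dots,R_j\in\NN$ there is $C=C(R_1,\dots,R_j)\in\NN$ with the following property. If $y_1,\dots,y_j$ divide $y$, then the diameter of $Q\coloneqq Q_{R_1}(y_1)\otimes\dots\otimes Q_{R_j}(y_j)$ is at most $Cy$.
\end{lemma}

\begin{proof}
Take a normal subgroup $F_0\subset F$ of finite index contained in each $F_{R_i}$. Consider the maps $f\mapsto\rho_{R_i}(g^{-1}fg)$, where $i\in[j]$ and $g$ runs through coset representatives of $F_0$. Together they form a homomorphism $\rho\colon F_0\to L^D$ for some $D\in\NN$. Its image $\Gamma$ is finitely generated and does not depend on $y$.

Let $\pi_y$ act on $L^D$ coordinatewise. Each $\pi_{y_i}$ factors through $\pi_y$, so every element of $\ker(\pi_y\circ\rho)$ is a relation of $Q$. It is thus enough to show that $\pi_y(\Gamma)$ has diameter $O(y)$ with respect to fixed generators $\gamma_1,\dots,\gamma_e$ of $\Gamma$.

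Put $M\coloneqq\Gamma\cap(\ker\chi)^D$. Since $\Gamma/M$ is abelian, each element of $\Gamma$ has the form $\gamma_1^{n_1}\cdots\gamma_e^{n_e}z$ with $z\in M$. The order of every element of $L_y$ divides $2y$. Hence, after applying $\pi_y$, we may assume that $0\le n_i<2y$. It remains to bound the length of $\pi_y(z)$.

Each coordinate projection of $\Gamma$ has finite index in $L$, so $\chi$ does not vanish on it. Consequently there is $\gamma\in\Gamma$ all of whose coordinates have $\chi\ne0$. Conjugation by $\gamma$ makes $(\ker\chi)^D$ a finitely generated module over the Noetherian ring $\mathbb F_2[X,X^{-1}]$. The submodule $M$ therefore has a finite generating set $M_0$.

Conjugation by $\pi_y(\gamma)^y$ is trivial on $\pi_y(M)$. It follows that $\pi_y(z)$ is the image of a product, over $z_0\in M_0$, of elements of the form
\[
\prod_{i=0}^{y-1}\gamma^iz_0^{b_i}\gamma^{-i}=z_0^{b_0}\gamma\,z_0^{b_1}\gamma\cdots z_0^{b_{y-1}}\gamma\cdot\gamma^{-y},\qquad b_i\in\{0,1\}.
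\]
Each of these has length $O(y)$.
\end{proof}

\section{Composite groups}\label{S4}

Place the lamps of $L$ on the edges of $\ZZ$. Let $T$ consist of the four elements which move the lamplighter one step to the left or to the right, with or without switching the lamp on the crossed edge. For a marked group $K$ we equip $H(K)\coloneqq L\times K$ with the symmetric generating set $T\times\Sigma$. Given two marked groups, we define
\[
G(K_1,K_2)\coloneqq H(K_1)\times H(K_2),
\]
generated by the union of the generating sets of the two factors. The length of $(h_1,h_2)$ is then $|h_1|+|h_2|$. We extend $\chi$ to a homomorphism $G(K_1,K_2)\to\ZZ$ by using the copy of $L$ in the first factor.

For $n\in\NN_0$ consider the probability measure
\begin{equation}\label{pn}
p_n(r)\coloneqq\frac{v_{K_1}(r)\,v_{K_2}(n-r)}{\sum_{r'=0}^nv_{K_1}(r')\,v_{K_2}(n-r')},\qquad r\in\{0,\dots,n\}.
\end{equation}
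It governs the distribution of $|\chi|$ on the sphere of radius $n$. To state this precisely, put
\[
C_0\coloneqq\sum_{i\ge0}(i+2)2^{-i/2},\qquad\tau(u)\coloneqq\sum_{i>u}(i+2)2^{-i/2}.
\]

\begin{lemma}\label{L3}
For all $n,x,u\in\NN$ the measure $\sigma_n$ on $G(K_1,K_2)$ satisfies
\[
\sigma_n\big(\big\{g:\big||\chi(g)|-x\big|>2u\big\}\big)\le C_0^2\big(1-p_n([x-u,x+2u])\big)+\tau(u).
\]
\end{lemma}

\begin{proof}
Consider an element of $L$ of length at most $r$ with $|\chi|=r-i$. Every edge crossed by the lamplighter outside the segment between $0$ and $\chi$ is crossed at least twice. Thus the lit lamps lie in an interval which contains this segment and has $r-i+\lfloor i/2\rfloor$ edges. For each sign of $\chi$ there are $\lfloor i/2\rfloor+1$ such intervals. Hence there are at most $(i+2)2^{r-i/2}$ such elements of $L$. Consequently, the sphere of radius $r$ in $H(K)$ has at most $(i+2)2^{r-i/2}v_K(r)$ elements with $|\chi|=r-i$.

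On the other hand, $r$ steps to the right produce $2^rv_K(r)$ different elements of $H(K)$. They have $\chi=r$, so their length is exactly $r$. The size $s_K(r)$ of the sphere therefore satisfies
\[
2^rv_K(r)\le s_K(r)\le C_02^rv_K(r),
\]
and the proportion of its elements with $|\chi|<r-u$ is at most $\tau(u)$.

Under $\sigma_n$, the probability that $|h_1|=r$ is proportional to $s_{K_1}(r)s_{K_2}(n-r)$. It is thus at most $C_0^2p_n(r)$. Given $r$, the element $h_1$ is uniform on its sphere. Finally, if $r\in[x-u,x+2u]$ and $r-u\le|\chi|\le r$, then $||\chi|-x|\le2u$.
\end{proof}

The next result is the main step. The number $k$ of windows is arbitrary, while their common width is smaller than the gaps between them.

\begin{proposition}\label{P4}
Let $K_1,K_2$ be finite covers, let $w$ be strongly regular, and let $k,R_0\in\NN$. Then there are finite covers $K_1',K_2'$, integers $u\ge k$ and $N_1,\dots,N_k\ge k$, integers $0=x_0<x_1<\dots<x_k$, and finite sets $\NR_1,\dots,\NR_k\subset\NN$ with the following properties.
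\begin{enumerate}[label={\rm(\alph*)}]
\item\label{4a} For $i\in[2]$ the group $K_i'$ covers $K_i$ and $K_i'\sim_{R_0}K_i$.
\item\label{4b} For $j\in[k]$ we have $x_j-x_{j-1}\ge8u$.
\item\label{4c} For $j\in[k]$ we have $w_{N_j}(\NR_j)\ge1-4/k$.
\item\label{4d} For $j\in[k]$ and $n\in\NR_j$, the measure \eqref{pn} associated with $K_1',K_2'$ satisfies
\[
p_n([x_j-u,x_j+2u])\ge1-1/k.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The order of the choices matters, so we proceed in four steps.

\medskip\noindent\textbf{Step 1: parameters independent of $u$.}
Set $R_1\coloneqq R_0$ and $t_1\coloneqq40$. Suppose that $j\in[k]$ and that $R_j$ and $t_j$ are defined. With the constant from Lemma~\ref{L2}, put
\[
C_j\coloneqq C(R_1,\dots,R_j),\qquad M_j\coloneqq3C_jt_j,\qquad\epsilon_{j,0}\coloneqq\frac1{3C_j}.
\]
For $i=1,\dots,M_j$ in turn, choose $R_{j,i}$ larger than all radii chosen so far and define $\epsilon_{j,i}$ so that
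\begin{equation}\label{slopes}
\theta(R_{j,i})\le\frac{\epsilon_{j,i-1}}{4kM_j},\qquad\epsilon_{j,i}\coloneqq\frac12\min\{\epsilon_{j,i-1},h(R_{j,i})\}.
\end{equation}
Then choose $R_{j+1}$, again larger than all previous radii, with $\theta(R_{j+1})\le\epsilon_{j,M_j}/2$. Finally, set $t_{j+1}\coloneqq20C_jt_j$.

Let $\epsilon_*$ be the smallest of all the numbers $\epsilon_{j,i}$. We now fix an integer $u\ge k$ such that
\begin{equation}\label{u}
u\ge\frac{2\big(\kappa(K_1)+\varphi_\GG(R_{k+1})\big)}{\epsilon_*}\qquad\text{and}\qquad\sum_{l>u}e^{-\epsilon_*l/2}\le\frac1{2k}.
\end{equation}

\medskip\noindent\textbf{Step 2: the group $K_1'$.}
Put $y_j\coloneqq t_ju$ and $Q_j\coloneqq Q_{R_j}(y_j)$, and define
\[
K_1'\coloneqq K_1\otimes Q_1\otimes\dots\otimes Q_k,\qquad\varphi\coloneqq\varphi_{K_1'}.
\]
By Proposition~\ref{P2} this is a finite cover satisfying \ref{4a}. Since $\varphi(r)/r\to0$, for each $\epsilon>0$ the function $r\mapsto\varphi(r)-\epsilon r$ attains its maximum on $\NN_0$. Let $r(\epsilon)$ be the least maximizer. Adding the inequalities that express maximality for two values of $\epsilon$ shows that $r(\epsilon)$ is nonincreasing in $\epsilon$.

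We claim that
\begin{equation}\label{range}
y_j/5\le r(\epsilon)\le3C_jy_j=M_ju,\qquad\epsilon\in[\epsilon_{j,M_j},\epsilon_{j,0}].
\end{equation}
Write $E\coloneqq\log|Q_1\otimes\dots\otimes Q_j|$, so that $E\ge y_j\log2$. The numbers $y_1,\dots,y_j$ divide $y_j$, so Lemma~\ref{L2} gives $\varphi(C_jy_j)\ge E$. Hence $r=r(\epsilon)$ satisfies
\begin{equation}\label{low}
\varphi(r)-\epsilon r\ge E-\epsilon C_jy_j.
\end{equation}
In particular $r\log5\ge(\log2-\frac13)y_j$, which gives the first inequality in \eqref{range}.

The groups $Q_{j+1},\dots,Q_k$ are $R_{j+1}$-close. By Proposition~\ref{P2} and the choice of $R_{j+1}$,
\[
\varphi(r)\le\kappa(K_1)+E+\varphi_\GG(R_{j+1})+\epsilon r/2.
\]
Together with \eqref{low} and \eqref{u}, this yields $r\le2C_jy_j+u\le3C_jy_j$. The claim follows.

The integers $r(\epsilon_{j,0})\le\dots\le r(\epsilon_{j,M_j})$ all lie in $[0,M_ju]$. Thus there is $i=i(j)\in[M_j]$ with $r(\epsilon_{j,i})-r(\epsilon_{j,i-1})\le u$. For this $i$ put
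\[
\alpha_j\coloneqq\epsilon_{j,i-1},\quad\beta_j\coloneqq\epsilon_{j,i},\quad R_j^*\coloneqq R_{j,i},\quad x_j\coloneqq r(\alpha_j),\quad x_j'\coloneqq r(\beta_j).
\]
Then $x_j\le x_j'\le x_j+u$. By \eqref{range} we have $x_1\ge8u$, and $x_{j+1}-x_j\ge4C_jy_j-3C_jy_j\ge8u$ for $j<k$. This is \ref{4b}.

\medskip\noindent\textbf{Step 3: the group $K_2'$.}
We choose finite marked groups $P_1,\dots,P_k$ one after another. Suppose that $P_1,\dots,P_{j-1}$ are known, and put $\kappa_j\coloneqq\kappa(K_2)+\sum_{l<j}\log|P_l|$. Take an integer
\[
W_j\ge R_j^*+\kappa_j/\theta(R_j^*).
\]
By strong regularity and Observation~\ref{O1} we can choose first $N_j\ge k$ and then $n_j\in\NN$ such that
\begin{equation}\label{Nj}
W_jV(w_{N_j})\le\frac1k,\qquad w_{N_j}([0,x_j+u])\le\frac1k,\qquad w_{N_j}((n_j,\infty))\le\frac1k.
\end{equation}
Since $\Lambda_{R_j^*}$ is residually finite, it has a finite quotient $P_j$ with $P_j\sim_{n_j}\Lambda_{R_j^*}$.

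After $k$ such choices define
\[
K_2'\coloneqq K_2\otimes P_1\otimes\dots\otimes P_k,\qquad\psi\coloneqq\varphi_{K_2'}.
\]
Again this is a finite cover satisfying \ref{4a}.

Fix $j\in[k]$. Replacing $P_j$ by $\Lambda_{R_j^*}$ in the definition of $K_2'$ does not change $\psi$ on $[0,n_j]$, and it produces a group covering $\Lambda_{R_j^*}$. Therefore \eqref{exp} and \eqref{slopes} give
\begin{equation}\label{lower}
\psi(l+1)-\psi(l)\ge2\beta_j,\qquad0\le l<n_j.
\end{equation}

An upper bound for the increments holds at most radii. The groups $P_j,\dots,P_k$ are $R_j^*$-close, so Proposition~\ref{P2} gives
\[
\psi(W_j)\le\kappa_j+\theta(R_j^*)(W_j+R_j^*)\le2\theta(R_j^*)W_j.
\]
Let $I\subset[x_j,\infty)$ consist of at most $W_j$ consecutive integers. By telescoping and subadditivity,
\[
\sum_{n\in I}\big(\psi(n)-\psi(n-x_j)\big)=\sum_{l=0}^{x_j-1}\sum_{n\in I}\big(\psi(n-l)-\psi(n-l-1)\big)\le x_j\psi(W_j)\le\frac{\alpha_ju}2\cdot\frac{W_j}k.
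\]
The last step uses $x_j\le M_ju$ and \eqref{slopes}. Hence the set
\[
B_j\coloneqq\{n\ge x_j:\psi(n)-\psi(n-x_j)>\alpha_ju/2\}
\]
contains at most $W_j/k$ of any $W_j$ consecutive integers. Although $B_j$ depends on groups chosen after $N_j$, this property alone gives $w_{N_j}(B_j)\le2/k$, by Observation~\ref{O1}. In view of \eqref{Nj}, the set
\[
\NR_j\coloneqq\{n\in\NN:x_j+u<n\le n_j\}\setminus B_j
\]
satisfies \ref{4c}.

\medskip\noindent\textbf{Step 4: concentration.}
Fix $n\in\NR_j$ and write $\Phi(r)\coloneqq\varphi(r)+\psi(n-r)$. Then $p_n(r)\le e^{\Phi(r)-\Phi(r')}$ for all $r,r'\in\{0,\dots,n\}$.

Suppose that $0\le r<x_j-u$. The definition of $x_j$ gives $\varphi(r)\le\varphi(x_j)-\alpha_j(x_j-r)$. Since $n\notin B_j$, we also have $\psi(n-r)\le\psi(n-x_j)+\alpha_ju/2$. Thus
\[
\Phi(r)-\Phi(x_j)\le-\alpha_j(x_j-r)/2.
\]
Suppose next that $x_j'+u<r\le n$. The definition of $x_j'$ gives $\varphi(r)\le\varphi(x_j')+\beta_j(r-x_j')$. By \eqref{lower} we have $\psi(n-r)\le\psi(n-x_j')-2\beta_j(r-x_j')$. Thus
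\[
\Phi(r)-\Phi(x_j')\le-\beta_j(r-x_j').
\]
By \eqref{u}, each of these two ranges of $r$ has $p_n$-measure at most $1/(2k)$. Since $x_j'\le x_j+u$, this proves \ref{4d}.
\end{proof}

\section{Proof of the main result}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T}]
List the members of $\mathcal F$ as $w^{(1)},w^{(2)},\dots$ so that each occurs infinitely often. Start with $K_1^{(0)}=K_2^{(0)}\coloneqq\GG$ and $D_0\coloneqq1$. At stage $k\in\NN$ apply Proposition~\ref{P4} to $K_1^{(k-1)}$, $K_2^{(k-1)}$, $w^{(k)}$, $k$, and $R_0=D_{k-1}$. Call the resulting groups $K_1^{(k)}$ and $K_2^{(k)}$. Then choose an integer $D_k>D_{k-1}$ which exceeds all elements of $\NR_1\cup\dots\cup\NR_k$ and satisfies
\[
\varphi_{K_i^{(k)}}(D_k)\le D_k/k,\qquad i\in[2].
\]

Let $K_i$ be the marked group whose relations are those common to all the groups $K_i^{(k)}$. Then $K_i\sim_{D_k}K_i^{(k)}$ for every $k$. By subadditivity $K_1$ and $K_2$ have subexponential growth, so they are amenable. Since $L$ is solvable,
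\[
G\coloneqq G(K_1,K_2)
\]
is amenable as well.

Fix $w\in\mathcal F$ and $\delta\in(0,\frac14)$. Take $k$ such that $w^{(k)}=w$ and
\[
(4+C_0^2)/k+\tau(k)<\delta,\qquad(1-\delta^4)^k\le\delta.
\]
There are arbitrarily large $k$ with these properties. Let $u$, $x_j$, and $N_j$ be the numbers from stage $k$, and let $B$ be the ball of radius $D_k$ in $G$. For $n\le D_k$ the measure $p_n$ of the pair $K_1,K_2$ equals that of the pair $K_1^{(k)},K_2^{(k)}$. Hence Proposition~\ref{P4} and Lemma~\ref{L3} give
\begin{equation}\label{conc}
\sum_{n}w_{N_j}(n)\,\sigma_n\big(\big\{g\in B:\big||\chi(g)|-x_j\big|\le2u\big\}\big)>1-\delta,\qquad j\in[k].
\end{equation}

Split $\ZZ$ into blocks of $4u$ consecutive integers. Form a random set $\mathcal A\subset\ZZ$ by including each block independently with probability $\delta$. Call $z\in\ZZ$ \emph{successful} if, for some $j\in[k]$, the set $\mathcal A$ contains all integers within distance $2u$ of $z+x_j$ or of $z-x_j$. For each $j$ this event involves at most four blocks. By Proposition~\ref{P4}\ref{4b}, different values of $j$ involve different blocks. Thus, for every $z\in\ZZ$,
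\begin{equation}\label{prob}
\mathbb P(z\in\mathcal A)=\delta,\qquad\mathbb P(z\text{ is not successful})\le(1-\delta^4)^k\le\delta.
\end{equation}

\medskip\noindent\textbf{Proof of \ref{Ti}.}
By amenability there is a nonempty finite set $Y\subset G$ with $|BY|\le2|Y|$. Put
\[
A\coloneqq\{g\in BY:\chi(g)\in\mathcal A\},\qquad Y'\coloneqq\{g\in Y:\chi(g)\text{ is successful}\}.
\]
By \eqref{prob}, some realization of $\mathcal A$ satisfies $|A|+|Y\setminus Y'|\le3\delta|Y|$. By \eqref{conc} we have $\WW_*\mathbf 1_A>\frac12$ on $Y'$. Therefore $A\neq\emptyset$ and
\[
\big|\{\WW_*\mathbf 1_A>\tfrac12\}\big|\ge\frac{1-3\delta}{3\delta}\,|A|.
\]
Since $\delta$ is arbitrary, \ref{Ti} follows.

\medskip\noindent\textbf{Proof of \ref{Tii}.}
Let $G$ act essentially freely on a standard probability space $(\Omega,m)$. We use the theorem of Ornstein and Weiss \cite{OW}: outside a null set, the orbit relation of a probability measure preserving action of a countable amenable group is an increasing union of Borel equivalence relations with finite classes.

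Choose one of these relations such that the class of $\omega$ contains $B\omega$ for all $\omega$ in a set $\Omega_0$ with $m(\Omega_0)>1-\delta$. Select a point in each class in a Borel way. By freeness, almost every $\omega$ is the image of the selected point of its class under a unique element $g(\omega)\in G$. The function $c(\omega)\coloneqq\chi(g(\omega))$ satisfies
\[
c(g\omega)=\chi(g)+c(\omega),\qquad g\in B,
\]
for almost every $\omega\in\Omega_0$.

Put $A_\delta\coloneqq c^{-1}(\mathcal A)$. By \eqref{prob}, some realization of $\mathcal A$ satisfies
\[
m(A_\delta)+m(\{\omega:c(\omega)\text{ is not successful}\})\le2\delta.
\]
Using \eqref{conc} and $N_j\ge k$, we obtain
\begin{equation}\label{sweep}
m(A_\delta)\le2\delta,\qquad m\Big(\Big\{\sup_{N\ge k}\WW_N\mathbf 1_{A_\delta}>1-\delta\Big\}\Big)>1-3\delta.
\end{equation}

We finish with the category argument of del Junco and Rosenblatt \cite{dJR}. Measurable sets modulo null sets form a complete metric space with distance $m(A\triangle A')$. For $l\in\NN$ let
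\[
\mathcal U_l\coloneqq\Big\{A:m\Big(\Big\{\sup_{N\ge l}\WW_N\mathbf 1_A>1-\tfrac1l\Big\}\Big)>1-\tfrac1l\Big\}.
\]
This set is open, because its strict inequalities are witnessed by finitely many $N$ and each $\WW_N$ is a contraction on $L^1$. It is also dense. Indeed, by \eqref{sweep} it contains $A\cup A_\delta$ for every $A$, provided that $3\delta<1/l$ and $k\ge l$.

Taking complements is an isometry. By Baire's theorem there is a set $A$ such that both $A$ and $\Omega\setminus A$ belong to every $\mathcal U_l$. For each of these two sets the upper limit of the averages equals $1$ almost everywhere. Since $\WW_N\mathbf 1_{\Omega\setminus A}=1-\WW_N\mathbf 1_A$, this is \ref{Tii}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Take the group from Theorem~\ref{T} for the Ces\`aro method. We recall why \eqref{sub} implies an $\ell^2$ maximal inequality (cf.\ \cite{FN,Ne}).

Let $a_N$ be the norm of $f\mapsto\max_{n\in[N]}|\mu_n*f|$ on $\ell^2(G)$. We have $1\le a_N\le\sqrt N$, the lower bound being a consequence of amenability. For a function $n\colon G\to[N]$ put
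\[
Uf(g)\coloneqq\mu_{n(g)}*f(g),\qquad U'f(g)\coloneqq\mu_{qn(g)}*f(g).
\]
The measures $\mu_n$ are symmetric, so the kernel of $UU^*$ is $\mu_{n(g)}*\mu_{n(h)}(gh^{-1})$. By \eqref{sub} it is at most the kernel of $C(U'+U'^*)$ plus $\beta(gh^{-1})$. Hence $a_N^2\le C'a_{qN}$ with $C'$ independent of $N$. Iterating gives
\[
(a_N/C')^{2^i}\le\sqrt{q^iN}/C',\qquad i\in\NN,
\]
and therefore $a_N\le C'$ for all $N$. This contradicts Theorem~\ref{T}\ref{Ti}.
\end{proof}

\section{Further comments}\label{S6}

Three questions are not settled by our construction. First, the generating set is chosen so that the two factors of $G$ have the same exponential growth rate. We do not know whether the conclusion of Theorem~\ref{T} can hold for all generating sets of one group, or for a finitely presented group.

Second, strong regularity is used only in Step~3 of the proof of Proposition~\ref{P4}, where it lets us discard the small radii and the exceptional sets $B_j$. Weights concentrated on very sparse sets of radii are not covered.

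Finally, Theorem~\ref{T} concerns maximal inequalities and almost everywhere convergence. We do not know whether the averages $\mu_N$ converge in the $L^2$ norm in every probability measure preserving action of every finitely generated group.

\begin{thebibliography}{99}

\bibitem{AdJ} M.~A.~Akcoglu and A.~del Junco, \emph{Convergence of averages of point transformations}, Proc. Amer. Math. Soc. \textbf{49} (1975), 265--266.

\bibitem{BJR} A.~Bellow, R.~Jones, and J.~Rosenblatt, \emph{Convergence for moving averages}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 43--62.

\bibitem{BKK} A.~I.~Bufetov, M.~Khristoforov, and A.~Klimenko, \emph{Ces\`aro convergence of spherical averages for measure-preserving actions of Markov semigroups and groups}, Int. Math. Res. Not. (2012), no.~21, 4797--4829.

\bibitem{dJR} A.~del Junco and J.~Rosenblatt, \emph{Counterexamples in ergodic theory and number theory}, Math. Ann. \textbf{245} (1979), 185--197.

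\bibitem{Fu} K.~Fujiwara, \emph{Counterexamples to Hardy--Littlewood maximal inequalities on solvable groups}, preprint (2026), arXiv:2610.08121.

\bibitem{FN} K.~Fujiwara and A.~Nevo, \emph{Maximal and pointwise ergodic theorems for word-hyperbolic groups}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 843--858.

\bibitem{Gr1} R.~I.~Grigorchuk, \emph{Degrees of growth of finitely generated groups, and the theory of invariant means}, Math. USSR-Izv. \textbf{25} (1985), 259--300.

\bibitem{Gr2} R.~I.~Grigorchuk, \emph{Ergodic theorems for actions of free groups and free semigroups}, Math. Notes \textbf{65} (1999), 654--657.

\bibitem{GH} R.~Grigorchuk and P.~de la Harpe, \emph{Limit behaviour of exponential growth rates for finitely generated groups}, in: Essays on Geometry and Related Topics, Monogr. Enseign. Math. \textbf{38} (2001), 351--370.

\bibitem{KP} M.~Kassabov and I.~Pak, \emph{Groups of oscillating intermediate growth}, Ann. of Math. (2) \textbf{177} (2013), 1113--1145.

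\bibitem{Lo} G.~G.~Lorentz, \emph{A contribution to the theory of divergent sequences}, Acta Math. \textbf{80} (1948), 167--190.

\bibitem{Ne} A.~Nevo, \emph{Pointwise ergodic theorems for actions of groups}, in: Handbook of Dynamical Systems, Vol.~1B, Elsevier, 2006, 871--982; arXiv:math/0601222.

\bibitem{NS} A.~Nevo and E.~M.~Stein, \emph{A generalization of Birkhoff's pointwise ergodic theorem}, Acta Math. \textbf{173} (1994), 135--154.

\bibitem{OW} D.~S.~Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\bibitem{PS} M.~Pollicott and R.~Sharp, \emph{Ergodic theorems for actions of hyperbolic groups}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1749--1757.

\end{thebibliography}
\end{document}
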